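# Ballot permutations and odd order permutations: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wang and Zhao found a bijection from ballot permutations to odd order permutations that carries the descent number to Spiro's cyclic statistic and preserves every peak together with its neighbours. We prove their theorem by bracket matching and one inclusion–exclusion. The proof remains valid when the order on the letters is replaced by any tournament. We also give a short, independent construction of an explicit bijection and its inverse.

## 1. Introduction

All words and cycles have distinct positive integers as letters. The *steps* of a word $w_1\cdots w_k$ are the pairs $(w_i,w_{i+1})$. The cycle $(w_1\cdots w_k)$ has these steps and also $(w_k,w_1)$. A step $(a,b)$ is an *ascent* if $a<b$, and a *descent* otherwise.

For a word or cycle $w$, let $\operatorname{asc}w$ and $\operatorname{des}w$ count its ascents and descents. Let $\operatorname{PEAK}w$ be the set of pairs $(b,\{a,c\})$ such that $(a,b)$ is an ascent of $w$ and $(b,c)$ is a descent of $w$.

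A word is *ballot* if no prefix has more descents than ascents. Let $\mathcal B_n$ be the set of ballot permutations of $[n]$. Let $\mathcal O_n$ be the set of permutations of $[n]$ whose cycles all have odd length. For $\sigma\in\mathcal O_n$ put
$$
\widetilde{\operatorname{exc}}\,\sigma=\sum_C\min(\operatorname{asc}C,\operatorname{des}C),
\qquad
\operatorname{cPEAK}\sigma=\bigcup_C\operatorname{PEAK}C,
$$
where $C$ runs over the cycles of $\sigma$.

**Theorem 1** (Lin, Wang and Zhao [5, Theorem 1.3]). *There is a bijection $\Psi:\mathcal B_n\to\mathcal O_n$ that transforms $(\operatorname{des},\operatorname{PEAK})$ into $(\widetilde{\operatorname{exc}},\operatorname{cPEAK})$.*

**Previous work.** Bernardi, Duplantier and Nadeau [1] proved that $|\mathcal B_n|=|\mathcal O_n|$. Spiro [6] conjectured that $\operatorname{des}$ and $\widetilde{\operatorname{exc}}$ are equidistributed, and Wang and Zhang [7] conjectured a refinement recording the neighbours of $n$. These conjectures were proved with generating functions in [8] and [9], respectively. Theorem 1 implies both.

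The only earlier proof of Theorem 1 that I know is the one in [5]. It extracts maximal Dyck factors from words and from cycles by two different algorithms, and encodes what remains as linear and cyclic "box-permutations". Its core is a parity-changing bijection on box-permutations, which is defined in four cases and inverted in five.

**What is new.**

- Sections 2 and 3 are a complete proof of Theorem 1. One bracket-matching lemma treats words and cycles together. The box-permutations, the case analysis and the recursion of [5] are then replaced by a single inclusion–exclusion. It rests on the fact that $j$ objects have $j!$ linear orderings and also $j!$ arrangements into cycles.
- Section 4 can be read instead of Section 3, and makes the proof fully bijective. It keeps the recursion of [5], but reduces the parity-changing bijection to one observation: a valley can be cut on either side of its bottom.
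- Theorem 1 holds for every tournament on $[n]$ (Theorem 4). To my knowledge this statement is new.

**Sources of ideas.** The idea of keeping Dyck factors intact is from [5]. Bracket matching is standard (see [3]), and its cyclic form is a version of the cycle lemma [2]. Section 3 adapts the method by which Grinberg and Stanley [4] count Hamiltonian paths in digraphs and tournaments. The two cuts of Section 4 also underlie the reversal-concatenation map of Wang and Zhao [8]. No result of these papers is assumed below.

## 2. Blocks

A *Dyck word* is a nonempty ballot word with as many ascents as descents. For example, a single letter is a Dyck word. Every Dyck word has odd length, and its reverse is a Dyck word with the same $\operatorname{des}$ and $\operatorname{PEAK}$.

Suppose that a word or cycle is cut into Dyck words. We call the pieces *blocks*. A step from the last letter of a block to the first letter of the next block is a *link*.

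- A *chain* is a word cut into blocks so that all links are ascents.
- A *ring* is a cycle cut into $k\ge1$ blocks so that its $k$ links are all ascents (an *ascending* ring) or all descents (a *descending* ring).

A ring is *odd* or *even* according to the parity of $k$. This is also the parity of its number of letters.

**Lemma 2.**

(a) *Every chain is ballot, and every ballot word is a chain in exactly one way. Every cycle of odd length is a ring in exactly one way.*

(b) *The value of $\operatorname{des}$ on a chain, or of $\min(\operatorname{asc},\operatorname{des})$ on a ring, is the sum of $\operatorname{des}$ over the blocks. In both cases $\operatorname{PEAK}$ is the union of $\operatorname{PEAK}$ over the blocks.*

*Proof.* (a) A chain is ballot because its blocks are ballot and its links are ascents.

Given a word or cycle, read ascents as opening brackets and descents as closing brackets, and match them as usual. That is, repeatedly pair an ascent with a descent that immediately follows it, skipping steps already paired. In a cycle, read cyclically. Two available pairs never overlap, so the outcome does not depend on the order of the pairings.

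At the end, no unpaired ascent is followed by an unpaired descent. Hence the unpaired steps of a cycle all have the same type, and there is at least one if the length is odd. The unpaired steps of a ballot word are all ascents, since the first unpaired descent would end a prefix with more descents than ascents. Cutting at the unpaired steps leaves well-formed bracket strings, that is, Dyck words. This gives the required chain or ring.

Conversely, in any chain or ring, the steps inside each block pair off among themselves. The links, being all of one type, then stay unpaired. So the cuts are unique.

(b) Each block has equally many ascents and descents, and the links add to only one of these two counts (to the ascents, in a chain). The two steps at a peak are paired with each other, so they lie in one block. ∎

By Lemma 2, each element of $\mathcal B_n$ or $\mathcal O_n$ has a well-defined set of blocks. This set determines both of its statistics, by the same formulas on the two sides, even if each block is known only up to reversal.

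So fix a finite set $\mathcal D$ of Dyck words with pairwise disjoint sets of letters, each taken up to reversal. A *chain on* $\mathcal D$ uses each member of $\mathcal D$ once as a block, in either direction. (A one-letter block has only one direction.) A *cover* of $\mathcal D$ is a set of rings that together use each member once in the same way.

When the letters of $\mathcal D$ are $1,\dots,n$, the chains on $\mathcal D$ are exactly the elements of $\mathcal B_n$ with block set $\mathcal D$. The covers by odd rings are exactly the elements of $\mathcal O_n$ with block set $\mathcal D$. Theorem 1 therefore follows from the next statement.

**Proposition 3.** *The number of chains on $\mathcal D$ equals the number of covers of $\mathcal D$ by odd rings.*

## 3. Proof of Proposition 3

Let $m=|\mathcal D|$, and first fix a direction for every block. For blocks $x$ and $y$, possibly equal, call the arc $x\to y$ *bad* if the step from the last letter of $x$ to the first letter of $y$ is a descent. Regard a linear ordering $w=x_1\cdots x_m$ of the blocks as its set of arcs $x_i\to x_{i+1}$. Regard a permutation $\sigma$ of the blocks as its set of arcs $x\to\sigma(x)$.

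Let $F$ range over the sets of bad arcs that form vertex-disjoint directed paths (so $F$ contains no cycle or loop). Such an $F$ glues the $m$ blocks into $m-|F|$ pieces. Hence exactly $(m-|F|)!$ orderings contain $F$, and exactly $(m-|F|)!$ permutations contain $F$. Therefore
$$
\sum_{w}\ \sum_{F\subseteq w}(-1)^{|F|}\;=\;\sum_{\sigma}\ \sum_{F\subseteq \sigma}(-1)^{|F|}. \tag{1}
$$

On the left, $F$ may be any set of bad arcs of $w$. So the inner sum is $1$ if $w$ is a chain, and $0$ otherwise.

On the right, the inner sum is a product over the cycles of $\sigma$. From a cycle with $k$ arcs, $F$ may take any set of bad arcs other than the whole cycle. So this cycle contributes the factor
$$
\begin{cases}
1&\text{if none of its arcs is bad,}\\
0&\text{if some but not all are bad,}\\
(-1)^{k-1}&\text{if all are bad.}
\end{cases}
$$

Summing (1) over all choices of directions now gives
$$
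\#\{\text{chains on }\mathcal D\}=\sum_{\text{covers }R\text{ of }\mathcal D}(-1)^{\#\{\text{even descending rings in }R\}}.
$$

If $R$ has an even ring, reverse the even ring whose least letter is smallest. This turns an ascending ring into a descending one, or conversely, so it is a sign-reversing involution on such covers. Only the covers by odd rings remain, each with sign $+1$. ∎

This completes the proof of Theorem 1.

## 4. An explicit bijection

Here is a bijective proof of Proposition 3, independent of Section 3. We define a bijection $\Psi$ from chains on $\mathcal D$ to covers by odd rings, by induction on $|\mathcal D|$. The empty chain goes to the empty cover. We write $\overline U$ for the reverse of $U$, and $(U)$ for the cycle obtained by closing up $U$.

Let $a$ be the least letter that is first or last in a block. A link from $a$ to another letter is an ascent, and a link from another letter to $a$ is a descent.

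If $a$ is a block by itself, it therefore begins every chain and forms a ring by itself in every cover. In this case put $\Psi(aV)=(a)\,\Psi(V)$.

Otherwise, define a *split* to be a pair $(U,V)$ of chains, possibly empty, that together use each block once and are such that $\overline UV$ begins with $a$. Thus either $U$ ends with $a$, or $U$ is empty and $V$ begins with $a$. Call a split *odd* or *even* according to the number of blocks in $U$.

**(i) The map $(U,V)\mapsto UV$ is a bijection from splits to chains on $\mathcal D$.** A link between $U$ and $V$ leaves $a$, so $UV$ is a chain. Conversely, no link of a chain enters $a$. So either $a$ ends a block, and we cut after it, or $a$ is the very first letter, and we take $U$ empty.

**(ii) There is a parity-changing involution $(U,V)\mapsto(U',V')$ on splits.** The links of $\overline UV$ form a valley: zero or more descents, followed by zero or more ascents. Let $X$ be the block at the bottom, after all the descending links and before all the ascending ones. The valley can be cut into a reversed chain followed by a chain in exactly two places, just before $X$ and just after $X$. Let $\overline{U'}V'$ be the other cut.

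**(iii) The odd rings containing $a$ are the rings $(U)$ and $(\overline U)$, each obtained once, where $U$ is a chain with an odd number of blocks that ends with $a$.** Closing up such a $U$ adds an ascending link. Conversely, in an ascending ring $a$ must end its block, and cutting after $a$ recovers $U$. The descending rings containing $a$ are the reverses of the ascending ones.

Now define
$$
\Psi(UV)=
\begin{cases}
(U)\ \Psi(V)&\text{if the split }(U,V)\text{ is odd},\\[2pt]
(\overline{U'})\ \Psi(V')&\text{if it is even}.
\end{cases}
$$

By (i) and (ii), the chains on $\mathcal D$ correspond to two copies of the set of odd splits. By (iii), these two copies correspond to the pairs consisting of an odd ring containing $a$ and a chain on the remaining blocks. By induction, $\Psi$ is a bijection. ∎

To invert $\Psi$, write the ring containing $a$ as $(U)$ or $(\overline U)$, as in (iii), and let $V$ be the preimage of the other rings. Return $UV$ in the first case and $U'V'$ in the second.

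**Example.** The ballot permutation $\pi=569138247$ is the chain $5\,|\,691\,|\,382\,|\,4\,|\,7$. Here $a=1$ and $U=5\,|\,691$, so the split is even. The valley $\overline UV=196\,|\,5\,|\,382\,|\,4\,|\,7$ has bottom block $382$. Moving the cut past this block gives
$$\Psi(\pi)=(1965382)(4)(7).$$
We have $\operatorname{des}\pi=\widetilde{\operatorname{exc}}\,\Psi(\pi)=2$, and both peak sets are $\{(9,\{1,6\}),(8,\{2,3\})\}$.

## 5. Two extensions

**Tournaments.** Let $T$ be a tournament on $[n]$. Call a step an ascent if it is an arc of $T$, and a descent otherwise. Define ballot words and the four statistics from these notions, as in Section 1.

**Theorem 4.** *For every tournament $T$ on $[n]$, there is a bijection from the $T$-ballot permutations of $[n]$ to $\mathcal O_n$ that transforms $(\operatorname{des}_T,\operatorname{PEAK}_T)$ into $(\widetilde{\operatorname{exc}}_T,\operatorname{cPEAK}_T)$. In particular, the number of $T$-ballot permutations does not depend on $T$.*

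*Proof.* Sections 2 and 3 use only one property of ascents: for $a\ne b$, exactly one of $(a,b)$ and $(b,a)$ is an ascent. ∎

Theorem 1 is the case of the transitive tournament. Restricting Theorem 4 to $\operatorname{des}_T=0$ recovers a formula of Grinberg and Stanley [4]: the number of Hamiltonian paths of $T$ is $\sum_S2^{|S|}$, where $S$ runs over the sets of vertex-disjoint directed cycles of $T$ of odd length at least $3$.

**Flat steps.** Return to the usual order, and allow any steps to be marked as *flat*, so that they count as neither ascents nor descents. The ballot permutations become the well-labelled positive paths of [1]. The cycles with an odd number of non-flat steps are the odd cluster-cycles of [5].

Skip the flat steps when matching brackets, so that they lie inside blocks. Every block has an even number of non-flat steps, so the odd rings are exactly the odd cluster-cycles. Sections 3 and 4 inspect only the end letters of blocks, and apply unchanged. Thus $\Psi$ extends to a bijection that preserves every maximal run of flat steps up to reversal, which is [5, Theorem 3.1].
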